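\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aQ}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mE}{\mathsf{E}}

\newtheorem*{TheoI}{Theorem I (Every character in a tower)}
\newtheorem*{TheoII}{Theorem II (Almost every character)}
\newtheorem*{TheoIII}{Theorem III}
\newtheorem*{TheoES}{Theorem (Eichler--Selberg trace formula, \cite[Theorem 2.2]{SV})}
\newtheorem*{TheoP}{Theorem (Primes in short intervals, \cite{Tat}; see also \cite[Chapter IX]{Pra})}
\newtheorem*{Question}{Question}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
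\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remarks}[proposition]{Remarks}

\title{Ordinary newforms with prescribed character\\ and the $p$-rank of $X_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ and $\ell$ be distinct odd primes. We prove that the number of $p$-ordinary newforms of weight $k$, level $\ell^m$ and primitive character $\eta$ tends to infinity with $m$, uniformly in $k$ and in $\eta$, even when congruent forms are counted only once. For almost all prime levels, we prove the same for almost all characters. We deduce lower bounds for the $p$-rank of the modular curve $X_1(N)$ which grow faster than $N$.
\end{abstract}

\section*{Introduction}

This article is about the number of newforms which are ordinary at a fixed prime $p$, when the level grows and the character is prescribed.

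When the level is a large prime power, subject to a mild condition at $p$, we show that almost every character carries many pairwise incongruent ordinary newforms (see Theorem~II).

We deduce that, when the level runs through the powers of one prime, only finitely many characters are exceptional (see Theorem~I). Finally, we give the resulting lower bounds for the $p$-ranks of modular curves (see Section~\ref{ssec:prank}).

We use the following notation. We fix an odd prime $p$ and a place $\p$ of $\aQ\subset\C$ above $p$. Its residue field $\F$ is an algebraic closure of $\F_p$. The level is $N=\ell^m$, where $\ell$ is an odd prime different from $p$ and $m\geq1$. We write $q$ for the largest power of $p$ dividing $\varphi(N)$.

Let $k\geq 2$ be an integer. We call a Dirichlet character $\eta$ modulo $N$ \emph{admissible} if it is primitive and $\eta(-1)=(-1)^k$. The space $S_k(N,\eta)$ then has a basis of normalised newforms. Such a newform $f$ is \emph{ordinary} if its Fourier coefficient $a_p(f)$ is a unit at $\p$. We denote by $\nu(k,\eta)$ the number of distinct systems
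\[
\bigl(a_n(f)\bmod\p\bigr)_{\ell\nmid n}
\]
which come from ordinary newforms $f$ in $S_k(N,\eta)$. In particular, this space contains at least $\nu(k,\eta)$ ordinary newforms.

The archimedean distribution of the numbers $a_p(f)$ in large level was determined by Serre \cite{Ser}, but it gives no information on their residues modulo $\p$. Hida's theory \cite{Hid} shows that the number of ordinary forms is constant in $p$-adic families of weights, but does not compute it. The model of random Dieudonn\'e modules in \cite{CEZB} suggests that nearly all newforms of weight $2$ should be ordinary. The usual ways of exhibiting ordinary forms rely on special circumstances, such as congruences with Eisenstein series \cite{Maz}, complex multiplication, or dihedral residual representations (see \cite{KM} for $p=2$). This leads to the following question.

\begin{Question}
For fixed $p$, does the number of ordinary newforms in $S_k(N,\eta)$ tend to infinity with the conductor $N$ of $\eta$?
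\end{Question}

We show that it does along the powers of any odd prime $\ell\neq p$. We know of no earlier proof even that these spaces eventually contain one ordinary form.

\begin{TheoI}
There is a constant $c_p>0$, depending only on $p$, with the following property. For every odd prime $\ell\neq p$, there is an integer $m_0(p,\ell)$ such that
\[
\nu(k,\eta)\geq c_p(\log\log N)^{1/5}
\]
for every $N=\ell^m$ with $m\geq m_0(p,\ell)$, every $k\geq2$ and every admissible character $\eta$ modulo $N$.
\end{TheoI}

Theorem~I follows, by Galois conjugation, from the next theorem, in which $\ell$ may vary.

\begin{TheoII}
Let $N$ and $\rho$ be as in one of the following two cases.
\begin{enumerate}
\item The level $N$ is larger than a constant depending only on $p$, it satisfies $q\leq(\log N)^{1/2}$, and $\rho=c_p(\log\log N)^{1/5}$.
\item The level $N$ belongs to a certain set of primes of density one, depending only on $p$, and $\rho=(\log N)^{1/6}$.
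\end{enumerate}
Then, for every $k\geq2$, at most $\varphi(N)/\rho$ admissible characters $\eta$ modulo $N$ satisfy $\nu(k,\eta)<\rho$.
\end{TheoII}

In both cases the $p$-rank of $X_1(N)$ in characteristic $p$ is at least $\rho\,\varphi(N)/4$ for large $N$ (Theorem~III).

These results answer the Question only in part. They say nothing about an individual character of prime conductor, nor about $X_0(N)$. The bounds are also far smaller than the expected order of magnitude, which is the dimension of $S_k(N,\eta)$ when $k=2$.

The method is as follows. The number $\nu(k,\eta)$ is at least the rank modulo $\p$ of any matrix of traces $\Tr(T_pT_{r_i}T_{s_j})$. By the trace formula, this matrix is the value at $\eta$ of a matrix over the group algebra of a group $\Lambda$ of algebraic numbers. Its elliptic terms involve class numbers, whose residues modulo $p$ we do not control. We avoid them by means of a quadratic character of $\Lambda$ which changes the sign of every elliptic term and fixes every hyperbolic term. The generic rank is therefore at least half the rank of the hyperbolic part, which a suitable choice of the primes $r_i$ and $s_j$ makes almost triangular. It remains to show that few Dirichlet characters lower the rank.

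The idea of treating characters of large conductor as generic characters modulo $p$, and of removing the exceptions by Galois conjugation, comes from Washington's theorem on class numbers in $\Z_\ell$-extensions \cite{Was} and from Sinnott's proof of it \cite{Sin}. Our count of exceptional characters is a quantitative form of the approximation of ranks over amenable groups (see \cite{Ele}). It rests on a linear version of Shearer's inequality \cite{CGFS}.

The first section describes the trace of a Hecke operator at the primes $\ell$ and $p$. The second introduces the auxiliary primes, the group $\Lambda$ and its quadratic character, together with two counting lemmas. The third contains the proof of Theorem~II (Section~\ref{ssec:thm2}), followed by those of Theorems~I and~III.

\section{Local properties of the traces}

\subsection{At the prime $\ell$}

\begin{notation}
For a negative discriminant $D$, we write $h_w(D)$ for the class number of the order of discriminant $D$, divided by $3$ if $D=-3$ and by $2$ if $D=-4$. We put $\psi(M)=M\prod_{r\mid M}(1+1/r)$, the product being over primes. If $\alpha\ne\beta$ are the roots of $x^2-tx+n$, we write $U_k(t,n)$ for the integer $(\alpha^{k-1}-\beta^{k-1})/(\alpha-\beta)$. We regard $\eta$ as a character of $\Z_\ell^\times$.
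\end{notation}

We need the trace formula only for a primitive character of prime power conductor and an index which is not a square. It then reads as follows.

\begin{TheoES}
Let $\eta$ be admissible and let $n$ be a positive integer, prime to $\ell$, which is not a square. The trace of $T_n$ on $S_k(N,\eta)$ is
\[
-\sum_{d\mid n}\min(d,n/d)^{k-1}\eta(d)-\frac12\sum_{t^2<4n}U_k(t,n)\sum_u h_w\Bigl(\frac{t^2-4n}{u^2}\Bigr)\mu(t,u,n).
\]
Here $u$ runs through the positive integers for which $(t^2-4n)/u^2$ is a discriminant and, with $N_u=\gcd(N,u)$,
\[
\mu(t,u,n)=\frac{\psi(N)}{\psi(N/N_u)}\sum_{\substack{x\bmod N\\ x^2-tx+n\equiv0\bmod NN_u}}\eta(x).
\]
\end{TheoES}

\begin{notation}
We denote by $\mathcal{E}(n)$ the set of elements of $\Z_\ell$ which are roots of a polynomial $x^2-tx+n$ with $t\in\Z$ and $t^2<4n$. They are imaginary quadratic integers of norm $n$, and they lie in $\Z_\ell^\times$ when $n$ is prime to $\ell$.
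\end{notation}

\begin{proposition}\label{prop:trace}
Let $n$ be a squarefree positive integer, prime to $\ell$, with $4n<N$. Suppose that $n$ has a prime factor congruent to $2$ modulo $3$. Then there are numbers $c(\alpha)\in\Z[1/2]$, for $\alpha\in\mathcal E(n)$, such that every admissible $\eta$ modulo $N$ satisfies
\[
-\Tr\bigl(T_n\mid S_k(N,\eta)\bigr)=\sum_{d\mid n}\min(d,n/d)^{k-1}\eta(d)+\sum_{\alpha\in\mathcal E(n)}c(\alpha)\eta(\alpha).
\]
Moreover, no polynomial $x^2-tx+n$ with $t^2<4n$ has its roots in $\Q(\sqrt{-3})$.
\end{proposition}

\begin{proof}
A prime which is inert in $\Q(\sqrt{-3})$ divides $n$ exactly once, so $n$ is not a norm from this field. This proves the last assertion. It also shows that all the numbers $h_w$ in the trace formula lie in $\Z[1/2]$.

Fix $t$ and $u$, and put $D=t^2-4n$ and $e=v_\ell(u)$. Since $|D|<N$, we have $2e\leq v_\ell(D)<m$. Hence $N_u=\ell^e$ and $\psi(N)/\psi(N/N_u)=\ell^e$.

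The congruence which defines $\mu(t,u,n)$ is $(2x-t)^2\equiv D \bmod \ell^{m+e}$. It has no solution unless $D$ is a square in $\Z_\ell$. Suppose that it is, write $v_\ell(D)=2g$, and let $\alpha,\beta\in\Z_\ell^\times$ be the roots of $x^2-tx+n$. Then $v_\ell(\alpha-\beta)=g$ and $2g<m$. So the solutions form two disjoint classes,
\[
x\equiv\alpha \quad\text{and}\quad x\equiv\beta \pmod{\ell^{m+e-g}}.
\]
If $e<g$, then $1\leq m+e-g<m$, and the sum of the primitive character $\eta$ over each class is zero. If $e=g$, then $\mu(t,u,n)=\ell^g(\eta(\alpha)+\eta(\beta))$. This gives the stated formula, with coefficients independent of $\eta$.
\end{proof}

\subsection{At the prime $p$}

\begin{proposition}\label{prop:rank}
Let $r_1,\dots,r_R,s_1,\dots,s_R$ be distinct primes, different from $p$ and $\ell$, and let $\eta$ be admissible. The reduction modulo $\p$ of the matrix
\[
\Bigl(\Tr\bigl(T_{pr_is_j}\mid S_k(N,\eta)\bigr)\Bigr)_{1\leq i,j\leq R}
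\]
has rank at most $\nu(k,\eta)$.
\end{proposition}

\begin{proof}
The entry of index $(i,j)$ is $\sum_f a_p(f)a_{r_i}(f)a_{s_j}(f)$, where $f$ runs through the newforms. The forms which are not ordinary contribute $0$ modulo $\p$. Grouping the others by their residual systems, we write the reduced matrix as a sum of $\nu(k,\eta)$ matrices of rank at most one.
\end{proof}

\section{Global constructions}

\subsection{Choice of the auxiliary primes}

\begin{TheoP}
For every sufficiently large real number $x$, the interval $(x,x+x^{2/3})$ contains a prime congruent to $2$ modulo $3$.
\end{TheoP}

\begin{notation}\label{not:R}
For the rest of the text, $R$ is an even integer which is sufficiently large in terms of $p$. We put
\[
X=(8R)^3,\qquad B=4p^2X^2,\qquad K=20pXR^2=10240\,pR^5 .
\]
We assume in particular that $X>p$ and $2^R\geq R^3K+1$.

We cut $(X,2X)$ into $2R$ consecutive open intervals $I_1,\dots,I_{2R}$ of length $X/(2R)=4X^{2/3}$. By the theorem above we can fix, for $1\leq i\leq R$,
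\begin{itemize}
\item a prime $r_i\equiv2\bmod 3$ in the dilated interval $p\,I_{2i-1}$;
\item a prime $s_i$ in $I_{2i}$.
\end{itemize}
These choices depend only on $p$ and $R$. We put $n_{ij}=pr_is_j$.
\end{notation}

For all $i$ and $j$ we have
\begin{equation}\label{eq:order}
p<s_j<r_i,\qquad n_{ij}<B,\qquad\text{and}\qquad r_i<ps_j\iff i\leq j .
\end{equation}

We also need these primes to differ from $\ell$. Each interval $pI_{2i-1}$ or $I_{2i}$ contains two disjoint intervals of the form $(x,x+x^{2/3})$, because $2\cdot 2^{2/3}<4$. We may therefore fix, in terms of $p$ and $R$ alone, two disjoint systems of primes as above. For a given $\ell$ we use one of them which does not contain $\ell$.

\subsection{The group $\Lambda$ and its quadratic character}

\begin{definition}[Group $\Lambda$]
Let $\mathcal D$ be the set of positive divisors of the integers $n_{ij}$, and let $\mathcal E$ be the union of the sets $\mathcal E(n_{ij})$. We denote by $\Lambda$ the subgroup of $\Z_\ell^\times$ generated by $\mathcal D\cup\mathcal E$, and by $L$ the subfield of $\Q_\ell$ which it generates.
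\end{definition}

The field $L$ is a compositum of imaginary quadratic fields, or is equal to $\Q$ if $\mathcal E$ is empty.

\begin{proposition}\label{prop:xi}
The torsion subgroup $\Lambda_{\mathrm{tors}}$ has order dividing $8$. There is a character $\xi:\Lambda\to\{\pm1\}$ which is equal to $1$ on $\mathcal D$ and on $\Lambda_{\mathrm{tors}}$, and to $-1$ on $\mathcal E$.
\end{proposition}

\begin{proof}
Consider a relation
\[
c\prod_{\alpha\in\mathcal E}\alpha^{b_\alpha}=\zeta,
\]
where $c\in\Q^\times$, the $b_\alpha$ are integers and $\zeta$ is a root of unity. It is enough to show that $\zeta^8=1$ and that $\sum b_\alpha$ is even.

For each quadratic field $E$ generated by an element of $\mathcal E$, let $x_E$ be the product of the factors $\alpha^{b_\alpha}$ with $\alpha\in E$. Put $u_E=x_E/\overline{x_E}$, where the bar is the conjugation of $E$. Then $x_E^2=\Nm(x_E)\,u_E$, so
\[
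\Bigl(c^2\prod_E\Nm(x_E)\Bigr)\prod_E u_E=\zeta^2 .
\]
In $L^\times\otimes\Q$, the group $\Gal(L/\Q)$ acts trivially on the first factor, and acts on $u_E$ through the quadratic character attached to $E$. These characters are distinct and non-trivial. Hence each factor is zero in $L^\times\otimes\Q$, that is, it is a root of unity.

The first factor is a positive rational number, so it equals $1$. Every $\alpha\in\mathcal E$ has norm divisible by $p$ exactly once. Taking $p$-adic valuations gives $\sum b_\alpha=-2v_p(c)$, which is even.

Finally, no field $E$ is $\Q(\sqrt{-3})$, since $r_i$ is inert in that field and divides $n_{ij}$ exactly once. So $u_E^4=1$ for every $E$, and $\zeta^8=1$.
\end{proof}

\subsection{Two counting lemmas}

\begin{notation}
We put $\Omega=\mathcal D\cup\mathcal E\cup\Lambda_{\mathrm{tors}}$. For $a\geq0$ we write $\Omega^a$ for the set of products of $a$ elements of $\Omega$. As $1\in\Omega$, these sets increase with $a$.
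\end{notation}

Each $n_{ij}$ has $8$ positive divisors, and fewer than $8pX$ integers $t$ satisfy $t^2<4n_{ij}$. Therefore
\[
|\Omega|\leq R^2(8+16pX)+8\leq K\qquad\text{and}\qquad [L:\Q]\leq 2^K .
\]
The elements of $\Omega$ are algebraic integers, and all their complex conjugates have absolute value at most $B$.

\begin{lemma}\label{lem:folner}
There is an integer $a\geq0$ such that $a+R\leq R^3K$ and $|\Omega^{a+R}|\leq(1+1/R)\,|\Omega^a|$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $a=0,R,\dots,(R^2K-1)R$. Then
\[
|\Omega^{R^3K}|>(1+1/R)^{R^2K}\geq2^{RK}.
\]
But $\Lambda$ is commutative, so $|\Omega^{R^3K}|\leq(R^3K+1)^K$. This contradicts $2^R\geq R^3K+1$.
\end{proof}

\begin{lemma}\label{lem:shearer}
Let $\Gamma$ be a finite abelian group and let $W$ be a vector space of functions $\Gamma\to\F$ which is stable under translation. Let $Y$ be a non-empty subset of $\Gamma$, and let $W|_Y$ be the space of restrictions to $Y$ of elements of $W$. Then
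\[
\frac{\dim W}{|\Gamma|}\leq\frac{\dim W|_Y}{|Y|}.
\]
\end{lemma}

\begin{proof}
Choose $P\subset\Gamma$ such that the evaluations at the points of $P$ form a basis of the dual of $W$. For every $g\in\Gamma$ we have
\[
|P\cap gY|\leq\dim W|_{gY}=\dim W|_Y .
\]
Summing over $g$ gives $|P|\,|Y|\leq|\Gamma|\dim W|_Y$.
\end{proof}

\section{Proofs of the theorems}

\subsection{From congruences to equalities}

\begin{notation}
We write $\Gamma$ for the quotient of $(\Z/N\Z)^\times$ by its Sylow $p$-subgroup. It has order $\varphi(N)/q$. The reduction modulo $\p$ of a character $\eta$ modulo $N$ is a character $\overline\eta:\Gamma\to\F^\times$, and each character of $\Gamma$ with values in $\F^\times$ arises from exactly $q$ characters $\eta$. Reduction modulo $N$ gives a homomorphism $\Lambda\to\Gamma$.
\end{notation}

\begin{definition}[Separating level]
We say that $N$ is \emph{$R$-separating} if $N>4B$ and the map $\Omega^{R^3K}\to\Gamma$ is injective.
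\end{definition}

\begin{definition}[Bound $C(R,q)$]
We put
\[
C(R,q)=\bigl(2B^{qR^3K}\bigr)^{2^K}.
\]
\end{definition}

\begin{proposition}\label{prop:sep}
Let $y$ and $y'$ be distinct elements of $\Omega^{R^3K}$ with the same image in $\Gamma$. Then $\Nm_{L/\Q}(y^q-y'^q)$ is a non-zero multiple of $N$, of absolute value at most $C(R,q)$. In particular, if $N>C(R,q)$, then $N$ is $R$-separating.
\end{proposition}

\begin{proof}
Put $z=y^q-y'^q$. By the definition of $\Gamma$, we have $z\in N\Z_\ell$. Since $q$ is odd and $\Lambda_{\mathrm{tors}}$ is a $2$-group, $z$ is not zero.

The field $L\subset\Q_\ell$ is Galois over $\Q$, so all the conjugates of the algebraic integer $z$ lie in $\Z_\ell$. Hence $N$ divides its norm. Each complex conjugate of $z$ has absolute value at most $2B^{qR^3K}$, and $[L:\Q]\leq2^K$. This gives the bound. The last assertion follows, since $C(R,q)>4B$.
\end{proof}

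\subsection{The generic rank of the matrix of traces}

In this section we fix $k\geq2$ and suppose that $N>4B$. Proposition~\ref{prop:trace} then applies to each $n_{ij}$.

\begin{notation}
We write $[y]$ for the element of the group algebra $\F[\Lambda]$ attached to $y\in\Lambda$. We define square matrices of size $R$ over $\F[\Lambda]$ by
\[
\mH_{ij}=\sum_{d\mid n_{ij}}\min(d,n_{ij}/d)^{k-1}[d],\qquad
\mE_{ij}=\sum_{\alpha\in\mathcal E(n_{ij})}c(\alpha)[\alpha],\qquad
\mA=\mH+\mE .
\]
The coefficients $c(\alpha)\in\Z[1/2]$ can be reduced modulo $p$ because $p$ is odd. A character $\chi:\Gamma\to\F^\times$ defines an algebra homomorphism $\F[\Lambda]\to\F$, which we also denote by $\chi$.
\end{notation}

By Propositions~\ref{prop:trace} and~\ref{prop:rank}, every admissible $\eta$ satisfies
\begin{equation}\label{eq:nu}
\nu(k,\eta)\geq\operatorname{rank}\overline\eta(\mA).
\end{equation}

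\begin{proposition}\label{prop:generic}
There is an element $\Delta$ of $\F[\Lambda]$ with the following properties.
\begin{enumerate}
\item It is not a zero divisor, and its support is contained in $\Omega^R$.
\item For every character $\chi:\Gamma\to\F^\times$ with $\chi(\Delta)\neq0$, the matrix $\chi(\mA)$ has rank at least $R/2-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Lambda$ is finitely generated and $\Lambda_{\mathrm{tors}}$ has order prime to $p$. So $\F[\Lambda]$ is the product of the rings $e_\varepsilon\F[\Lambda]$, where $\varepsilon$ runs through the characters of $\Lambda_{\mathrm{tors}}$ and $e_\varepsilon\in\F[\Lambda_{\mathrm{tors}}]$ is the corresponding idempotent. Each factor is a ring of Laurent polynomials, hence a domain. We fix $\varepsilon$ and compute ranks over the fraction field of $e_\varepsilon\F[\Lambda]$.

We first compute $\mH$. The pairs of complementary divisors of $n_{ij}$ are
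\[
\{1,pr_is_j\},\quad\{p,r_is_j\},\quad\{s_j,pr_i\},\quad\{r_i,ps_j\}.
\]
By \eqref{eq:order}, the smaller elements of the first three pairs are $1$, $p$ and $s_j$. The smaller element of the last pair is $r_i$ if $i\leq j$, and $ps_j$ otherwise. As $k\geq2$, a pair whose smaller element is divisible by $p$ contributes zero. Thus
\[
\mH_{ij}=\bigl([1]+s_j^{k-1}[s_j]\bigr)+[pr_i]\bigl([s_j]+s_j^{k-1}[1]\bigr)+
\begin{cases}r_i^{k-1}\bigl([r_i]+[ps_j]\bigr)&\text{if } i\leq j,\\ 0&\text{if } i>j.\end{cases}
\]
The first two terms define matrices of rank at most one. The third defines a triangular matrix. Its diagonal entries are non-zero in $e_\varepsilon\F[\Lambda]$, because $r_i\neq p$ and $r_i/(ps_i)$ has infinite order in $\Lambda$. Hence $\mH$ has rank at least $R-2$.

Let $\xi$ be the character of Proposition~\ref{prop:xi}. The map $[y]\mapsto\xi(y)[y]$ is an automorphism of the algebra $\F[\Lambda]$. It fixes $e_\varepsilon$, since $\xi$ is trivial on $\Lambda_{\mathrm{tors}}$, and it sends $\mH+\mE$ to $\mH-\mE$. These two matrices therefore have the same rank. Their sum is $2\mH$ and $p$ is odd, so $\mA$ has rank at least $(R-2)/2$.

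For each $\varepsilon$ we can now choose a minor $\Delta_\varepsilon$ of $\mA$, of size $R/2-1$, with $e_\varepsilon\Delta_\varepsilon\neq0$. We put $\Delta=\sum_\varepsilon e_\varepsilon\Delta_\varepsilon$. It is non-zero in every factor, so it is not a zero divisor. Its support lies in $\Omega^{R/2}\subset\Omega^R$. Finally, if $\chi$ induces $\varepsilon$ on $\Lambda_{\mathrm{tors}}$, then $\chi(\Delta)=\chi(\Delta_\varepsilon)$, which is a minor of $\chi(\mA)$ of size $R/2-1$.
\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $N$ is $R$-separating. Then at most $\varphi(N)/R$ admissible characters $\eta$ satisfy $\nu(k,\eta)<R/2-1$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of characters $\chi:\Gamma\to\F^\times$ with $\chi(\Delta)=0$, and let $W$ be the space of functions on $\Gamma$ which they span. It is stable under translation, and it has dimension $|Z|$ by the linear independence of characters.

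Let $a$ be given by Lemma~\ref{lem:folner}. Since $N$ is $R$-separating, we may identify $\Omega^{a+R}$ with its image $Y$ in $\Gamma$. The elements $[y]\Delta$, for $y\in\Omega^a$, have support in $Y$. They are linearly independent over $\F$, because $\Delta$ is not a zero divisor. So they define $|\Omega^a|$ independent linear forms on the space of functions on $Y$. These forms vanish on $W|_Y$, since $\chi([y]\Delta)=0$ for $\chi\in Z$. Hence
\[
\dim W|_Y\leq|\Omega^{a+R}|-|\Omega^a|\leq|Y|/R .
\]
Lemma~\ref{lem:shearer} gives $|Z|\leq|\Gamma|/R$.

By \eqref{eq:nu} and Proposition~\ref{prop:generic}, an admissible $\eta$ with $\nu(k,\eta)<R/2-1$ has $\overline\eta\in Z$. There are at most $q|Z|\leq\varphi(N)/R$ such characters.
\end{proof}

\subsection{Proof of Theorem II}\label{ssec:thm2}

By Proposition~\ref{prop:count}, it is enough to find $R$ as in Notation~\ref{not:R} such that $N$ is $R$-separating and $R/2-1\geq\rho$. These conditions do not involve $k$.

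\begin{proof}[First case]
Let $R$ be the largest even integer for which $K=10240\,pR^5$ is at most $\frac13\log\log N$. For $N$ large, $R$ is as large as Notation~\ref{not:R} requires, and $R/2-1\geq c_p(\log\log N)^{1/5}$ for a suitable $c_p>0$.

We have $2^K\leq(\log N)^{1/4}$ and, for $N$ large, $R^3K\log B\leq(\log\log N)^2$. Since $q\leq(\log N)^{1/2}$, we obtain for $N$ large
\[
\log C(R,q)\leq2(\log N)^{3/4}(\log\log N)^2<\log N .
\]
By Proposition~\ref{prop:sep}, the level $N$ is $R$-separating.
\end{proof}

\begin{proof}[Second case]
Let $x$ be large and let $R$ be the least even integer with $R\geq2(\log x)^{1/6}+2$. Then $R/2-1\geq(\log N)^{1/6}$ for every $N\leq x$. It is enough to show that the number of primes $N\leq x$ which are not $R$-separating is $o(\pi(x))$.

For each $b\geq1$, the primes $N\equiv1\bmod p^b$ have density $1/\varphi(p^b)$. So only $o(\pi(x))$ primes $N\leq x$ have $q>\log x$. The primes $N\leq4B$ are also negligible.

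Let $\Omega_0\subset\aQ$ consist of the eighth roots of unity, the positive divisors of the $n_{ij}$, and all the roots of the polynomials $T^2-tT+n_{ij}$ with $t^2<4n_{ij}$. This set has at most $K$ elements and generates a field $L_0$ of degree at most $2^K$. It depends on $N$ only through the choice between the two systems of auxiliary primes. Any embedding of $L$ in $\aQ$ sends $\Omega$ into $\Omega_0$.

By Proposition~\ref{prop:sep}, each remaining prime $N$ which is not $R$-separating divides a non-zero integer of the form
\[
\Nm_{L_0/\Q}(y^q-y'^q),\qquad y,y'\in\Omega_0^{R^3K},\quad q\leq\log x .
\]
There are at most $2(R^3K+1)^{2K}\log x$ such integers. Each has absolute value at most $C(R,\log x)$, so it has at most $\log_2C(R,\log x)$ prime factors. As $K=O_p((\log x)^{5/6})$, the total number of these primes is at most
\[
\exp\bigl(O_p((\log x)^{5/6}\log\log x)\bigr)=o(\pi(x)).\qedhere
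\]
\end{proof}

We now deduce Theorem~I.

\begin{proof}[Proof of Theorem I]
Fix $\ell$ and put $w=v_\ell(p^{\ell-1}-1)$. The integer $q$ divides $\ell-1$. So for $m$ large in terms of $p$ and $\ell$, the first case of Theorem~II applies to $N=\ell^m$, and we have $m>w$ and $\rho\geq\ell^{w+1}$.

Let $\sigma$ belong to the decomposition group of $\p$ in $\Gal(\aQ/\Q)$. It maps the newforms of $S_k(N,\eta)$ bijectively onto those of $S_k(N,\sigma\circ\eta)$. It preserves both ordinarity and congruences modulo $\p$. Hence $\nu(k,\sigma\circ\eta)=\nu(k,\eta)$.

An admissible character $\eta$ has order divisible by $\ell^{m-1}$. Its orbit under the decomposition group therefore has at least $[\Q_p(\mu_{\ell^{m-1}}):\Q_p]$ elements. This degree is the order of $p$ modulo $\ell^{m-1}$, which is at least $\ell^{m-1-w}$. If $\nu(k,\eta)<\rho$, then Theorem~II gives
\[
\ell^{m-1-w}\leq\varphi(N)/\rho<\ell^{m}/\ell^{w+1},
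\]
a contradiction.
\end{proof}

\subsection{The $p$-rank of modular curves}\label{ssec:prank}

For a modular curve $C$ with good reduction at $p$, we write $\gamma_p(C)$ for the $p$-rank of its reduction, that is, the dimension over $\F_p$ of the group of $p$-torsion points of its Jacobian over $\F$. We write $X(N)$ for the geometrically connected modular curve of full level $N$.

\begin{TheoIII}
Let $N$ and $\rho$ be as in either case of Theorem~II, with $N$ sufficiently large. Then
\[
\gamma_p(X_1(N))\geq\tfrac14\,\rho\,\varphi(N).
\]
If moreover $N$ is prime, then $\gamma_p(X(N))\geq\frac18\,\rho\,(N^2-1)$.
\end{TheoIII}

\begin{proof}
By the Eichler--Shimura relation, the characteristic polynomial of Frobenius on the Jacobian of $X_1(N)$ over $\F_p$ is the determinant of $T^2-T_pT+p\langle p\rangle$ on $S_2(\Gamma_1(N))$. The $p$-rank is the number of its roots which are units at $\p$. Each ordinary newform of weight $2$ and level $N$ contributes one such root.

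For large $N$ there are at least $\varphi(N)/3$ even primitive characters modulo $N$, and $\rho\geq12$. Theorem~II gives
\[
\gamma_p(X_1(N))\geq\Bigl(\frac{\varphi(N)}3-\frac{\varphi(N)}\rho\Bigr)\rho\geq\frac{\rho\,\varphi(N)}4 .
\]

Now let $N$ be prime. The group $\mathrm{SL}_2(\F_N)$ acts on $V=H^1_{\text{\'et}}(X(N)_{\F},\Q_p)\otimes\aQ_p$, which has dimension $\gamma_p(X(N))$. The invariants of a subgroup form the cohomology of the quotient curve. Hence $V$ does not contain the trivial representation, and $\dim V^U=\gamma_p(X_1(N))$, where $U$ is the group of upper unipotent matrices.

A non-trivial irreducible representation $\pi$ with $\pi^U\neq0$ has $(\dim\pi,\dim\pi^U)$ equal to $(N+1,2)$, $(N,1)$ or $(\frac{N+1}2,1)$. Therefore $\dim V\geq\frac{N+1}2\dim V^U$, which gives the second bound.
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item In particular, for every odd prime $\ell\neq p$, the ratio $\gamma_p(X_1(\ell^m))/\ell^m$ tends to infinity with $m$.
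\item The method needs some condition on $q$. If $N=2p^b+1$ is prime, then every even character modulo $N$ is trivial modulo $\p$, so none of them can behave like a generic character of $\Lambda$.
\end{enumerate}
\end{remarks}

\end{document}
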